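\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[#1\right]}
\DeclareMathOperator{\Gap}{Gap}
\newcommand{\OneChoice}{\textup{\textsc{One-Choice}}\xspace}
\newcommand{\TwoChoice}{\textup{\textsc{Two-Choice}}\xspace}
\newcommand{\GAdvComp}{$g$-\textup{\textsc{Adv-Comp}}\xspace}
\newcommand{\GMyopicComp}{$g$-\textup{\textsc{Myopic-Comp}}\xspace}

\allowdisplaybreaks

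\begin{document}

\title{Balanced Allocations with Noise: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $m$ balls are allocated one by one into $n$ bins. Each ball samples two random bins and goes to the lighter one, unless their loads are within $g$ of each other, in which case an adaptive adversary chooses between them. Los and Sauerwald proved that for every $m$ and $g>1$, the maximum load exceeds the average by $\Oh\big(g+\frac{g}{\log g}\cdot\log\log n\big)$ with high probability, and that this bound is tight.

We give a short, self-contained proof of this theorem. The upper bound holds for all $g$ and $m$, with failure probability $(ng)^{-c}$ for any constant $c$. Its proof needs no layered induction and no recovery or stabilization phases. Instead, it uses one doubly exponential potential, whose smallness at the current step is what makes it drop in the next. The same potential gives the leading constant: if $g\to\infty$ and $g=(\log n)^{o(1)}$, then the worst-case gap is $(1+o(1))\cdot\frac{g}{\log g}\cdot\log\log n$.
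\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

In the \TwoChoice process, each of $m$ balls samples two of $n$ bins at random and joins the lighter one. The usual measure of quality is the \emph{gap}, the amount by which the maximum load exceeds $m/n$. Azar, Broder, Karlin and Upfal~\cite{ABKU99} showed that for $m=n$ the gap is $\log_2\log n+\Oh(1)$ with high probability. Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV06} proved the same bound for every $m$.

Los and Sauerwald~\cite{LS23} asked how much of this survives when similar loads cannot be compared reliably. In their \GAdvComp setting, an adversary decides every comparison between loads that differ by at most $g$. Their main theorem states that the worst-case gap is
\begin{equation}\label{eq:main}
 \Theta\Big(g+\frac{g}{\log g}\cdot\log\log n\Big)\qquad\text{for } g>1 .
\end{equation}
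The proof of the upper bound takes six sections and an appendix. It first obtains a gap of $\Oh(g\log(ng))$, improves this to $\Oh(g+\log n)$, strengthens that argument into a base case, and then runs a layered induction over two families of potentials. Its authors remark that they know of no simple argument even for $g=1$. The purpose of this paper is to give one for all $g$.

\subsubsection*{Further Related Work}

Peres, Talwar and Wieder~\cite{PTW15} proved that the hyperbolic cosine potential has expectation $\Oh(n)$ for a large class of processes; see \cite{LS24} for a refinement. Nadiradze~\cite{N21} obtained a gap of $\Oh(g\log(ng))$ against the adversary that reverses every comparison it controls.

For \TwoChoice without noise, Talwar and Wieder~\cite{TW14} combined \cite{PTW15} with a short layered induction. Their failure probability is not polynomially small in $n$, and they identify the concentration of the potential as the obstacle. Concentration was later established in \cite{LS22Queries}, by using a potential with a larger smoothing parameter to control the increments of one with a smaller parameter. That paper also developed the layered induction over super-exponential potentials which is used in \cite{LS23}, and later in \cite{LSS23}. We are not aware of a proof of \eqref{eq:main} that avoids this machinery.

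\subsubsection*{Our Contribution}

We prove the following for every constant $c>0$, all sufficiently large $n$ and all $g\ge1$.
\begin{enumerate}
\item In the \GAdvComp setting, at any step $m\ge0$, the gap is $\Oh\big(g+\frac{g}{\log(g+1)}\cdot\log\log n\big)$ with probability at least $1-(ng)^{-c}$ (Theorem~\ref{thm:gap}).
\item With the same probability, every load is within $\Oh(g+\log n)$ of the average, on both sides (Theorem~\ref{thm:two_sided}).
\item The first bound is attained for a suitable $m$, with probability at least $1-n^{-2}$, even if the adversary merely tosses a fair coin (Corollary~\ref{cor:lower}).
\end{enumerate}
These statements contain Theorem~9.2, Theorem~5.12 and Corollary~11.4 of \cite{LS23}, respectively, which together form its main result. For $g\to\infty$ with $g=(\log n)^{o(1)}$, our upper and lower bounds also agree in the leading constant (Remark~\ref{rem:constant}). We do not revisit the applications to delays and probabilistic noise given in \cite{LS23}.

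The upper bounds use no earlier result on balanced allocations. Their only imported tool is Burkholder's martingale inequality. The lower bounds use three standard tail estimates.

\subsubsection*{Our Techniques}

The main idea is a potential that controls its own drift. Let $u_i$ be the load of bin $i$ relative to a suitable threshold, and suppose that $\sum_i f(u_i)=\Oh(n)$ for an increasing function $f$. A bin at height $u$ receives a ball only if the other sample has height at least $u-g$, and only an $\Oh(1/f(u-g))$ fraction of the bins are that high. Receiving the ball multiplies the contribution of the bin by $f(u+1)/f(u)$. So we can hope for a drop as long as
\[
 f(u+1)/f(u)\ll f(u-g).
\]
For $f(u)=\exp(e^{\lambda u})$, this asks that $\lambda e^{\lambda g}$ be a small constant, which allows $\lambda\approx(\log g)/g$. The bound $\sum_i f(u_i)=\Oh(n)$ then gives $\max_i u_i\lesssim\lambda^{-1}\log\log n$, the second term in \eqref{eq:main}.

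Three further ingredients turn this into a proof.
\begin{itemize}
\item We need most bins to be within $\Oh(g)$ of the average. For this we use the hyperbolic cosine potential of \cite{PTW15} with smoothing parameter $\Theta(1/g)$, as in \cite[Section~4]{LS23}. We derive its drop directly from one inequality for $\sinh$.
\item We obtain concentration by unrolling a drop inequality and bounding the $p$-th moment of the resulting martingale. Controlling the increments by a steeper copy of the potential is the idea of \cite{LS22Queries}. In our version, only the \emph{expectation} of the steeper copy is needed.
\item The threshold starts far above the average and approaches it slowly, arriving at distance $\Oh(g)$ at step $m$. The failure probabilities can then be summed over the entire history, so no recovery phase is needed. A related device appears in \cite{TW14}, where heights are measured against a future average.
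\end{itemize}
The lower bounds follow the strategy of \cite[Section~11]{LS23}, which builds on \cite{ABKU99}. We shorten them by means of a deterministic observation.

\subsubsection*{Organization}

Section~\ref{sec:settings} defines the processes, and Section~\ref{sec:notation} proves a general lemma on potentials. Section~\ref{sec:warm_up} applies it to the hyperbolic cosine potential. The two upper bounds are proved in Sections~\ref{sec:gap} and~\ref{sec:two_sided}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusions} lists two open questions. The inequalities that we cite are stated in Appendix~\ref{sec:tools}.

\section{Settings}\label{sec:settings}

There are $n$ bins, labeled by $[n]:=\{1,\ldots,n\}$ and initially empty. We write $x_i^t$ for the load of bin $i$ after $t$ balls. Since loads are integers, we may take $g\ge1$ to be an integer.

\begin{framed}
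\noindent\underline{\GAdvComp Setting:}\\
\textsf{Iteration:} For each $t\ge0$,
\begin{enumerate}\itemsep0pt
\item Draw $i_1,i_2\in[n]$ uniformly, independently of each other and of the past.
\item The adversary picks $I\in\{i_1,i_2\}$ subject to $x_I^t\le\min\{x_{i_1}^t,x_{i_2}^t\}+g$.
\item Ball $t+1$ is placed in bin $I$.
\end{enumerate}
\end{framed}

The adversary knows the history and both samples, and may use randomness. \TwoChoice without noise is an instance of this setting for every $g$. Another instance is the \GMyopicComp process, in which a fair coin decides between the samples whenever $|x_{i_1}^t-x_{i_2}^t|\le g$.

\section{Notation and Preliminaries}\label{sec:notation}

The \textbf{normalized loads} are $y_i^t:=x_i^t-t/n$. They sum to zero, and we do not sort them. The \textbf{gap} is $\Gap(t):=\max_i y_i^t$. We denote by $\F^t$ the history of the first $t$ steps, and by $q_i^t$ the probability, given $\F^t$, that ball $t+1$ is placed in bin $i$. Logarithms are natural, and $\|X\|_p:=\Ex{|X|^p}^{1/p}$. Constants in $\Oh(\cdot)$, and the meaning of ``sufficiently large $n$'', may depend on the constants $c$ and $p$ below. They never depend on $g$, $m$ or the adversary.

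Bin $i$ can receive the ball only if it is sampled together with a bin of load at least $x_i^t-g$. It must receive the ball if it is sampled together with a bin of load more than $x_i^t+g$. Hence
\begin{equation}\label{eq:q}
 \frac{2}{n^2}\cdot\big|\{j: y_j^t>y_i^t+g\}\big|\ \le\ q_i^t\ \le\ \frac{2}{n^2}\cdot\big|\{j: y_j^t\ge y_i^t-g\}\big|\ \le\ \frac2n .
\end{equation}

A \textbf{potential} is a sequence $X^t=\sum_{i=1}^n h_t(y_i^t)$ for $0\le t\le m$, where each $h_t:\mathbb{R}\to[0,\infty)$ is deterministic. Its \textbf{jumps} are
\[
 J_i^t:=h_{t+1}\big(y_i^t+1-\tfrac1n\big)-h_{t+1}\big(y_i^t-\tfrac1n\big).
\]
Each of these random variables takes finitely many values, so all their moments exist.

\begin{lem}\label{lem:drift}
Consider a potential $X$, a stopping time $\tau$ (possibly infinite), $\delta\in(0,1)$ and $A\ge X^0$. Suppose that whenever $t<\min\{\tau,m\}$,
\begin{equation}\label{eq:drop}
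 \Ex{X^{t+1}\mid\F^t}\le(1-\delta)\cdot X^t+\delta A .
\end{equation}
Then $(i)$ $\Ex{X^t\cdot\one_{t\le\tau}}\le A$ for all $t\le m$. Further, $(ii)$ let $p\ge2$ be a constant and suppose that $\Ex{\one_{t<\tau}\sum_i|J_i^t|^p}\le n\sigma^p$ for all $t<m$. Then for all $t\le m$ and $B>0$,
\[
 \Pro{t\le\tau\ \text{ and }\ X^t>A+B}=\Oh\left(\Big(\frac{\sigma}{B\sqrt\delta}\Big)^p\right).
\]
\end{lem}

\begin{proof}
\textit{First statement.} Let $Y^t:=X^t\cdot\one_{t\le\tau}$ and $\xi^{t+1}:=Y^{t+1}-\Ex{Y^{t+1}\mid\F^t}$. The event $\{t+1\le\tau\}=\{t<\tau\}$ is determined by $\F^t$, so \eqref{eq:drop} gives $\Ex{Y^{t+1}\mid\F^t}\le(1-\delta)Y^t+\delta A$ for every $t<m$. In other words, $Y^{t+1}-A\le(1-\delta)(Y^t-A)+\xi^{t+1}$. Iterating this from $Y^0\le A$, we get
\[
 Y^t\le A+Z,\qquad\text{where}\quad Z:=\sum_{s=1}^t(1-\delta)^{t-s}\,\xi^s .
\]
The claim follows since $\Ex{Z}=0$.

\textit{Second statement.} If ball $s+1$ is placed in bin $I$, then $X^{s+1}=\sum_i h_{s+1}(y_i^s-\frac1n)+J_I^s$, and the sum is determined by $\F^s$. Thus $\xi^{s+1}=D-\Ex{D\mid\F^s}$ for $D:=\one_{s<\tau}\cdot J_I^s$. Since $q_i^s\le2/n$, we have $\Ex{|D|^p}\le2\sigma^p$, and so $\|\xi^{s+1}\|_p\le2\|D\|_p\le4\sigma$. For fixed $t$, the terms of $Z$ are martingale differences. By Burkholder's inequality (Lemma~\ref{lem:burkholder}),
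\[
 \|Z\|_p\le M_p\cdot4\sigma\cdot\Big(\sum_{k\ge0}(1-\delta)^{2k}\Big)^{1/2}\le\frac{4M_p\,\sigma}{\sqrt\delta}.
\]
Now apply Markov's inequality to $|Z|^p$.
\end{proof}

\section{Warm-Up: The Hyperbolic Cosine Potential}\label{sec:warm_up}

In this section we show that the potential
\[
 \Gamma^t:=\Gamma^t(\gamma):=\sum_{i=1}^n\cosh(\gamma y_i^t)
\]
is $\Oh(n)$ with high probability for a suitable $\gamma=\Theta(1/g)$. The next lemma measures what is gained by picking the lighter of two bins.

\begin{lem}\label{lem:sinh}
If $a_1,\ldots,a_n\in\mathbb{R}$ sum to zero, then for every $a\in\mathbb{R}$,
\[
 \frac1n\sum_{j=1}^n|\sinh a-\sinh a_j|\ge\frac12\,|\sinh a| .
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $a>0$. We claim that for every $b\in\mathbb{R}$,
\[
 |\sinh a-\sinh b|\ge\frac{a-b}{2a}\cdot\sinh a .
\]
For $b\ge a$, the right-hand side is not positive. For $b\in[-a,0]$, the left-hand side is at least $\sinh a$ and the right-hand side is at most $\sinh a$. For $b\in[0,a]$ and for $b\le-a$, we have $\sinh b\le\frac ba\sinh a$, because $(\sinh u)/u$ increases with $|u|$. So in these cases the left-hand side is at least $\frac{a-b}{a}\sinh a$. Averaging the claim over $b=a_1,\ldots,a_n$ proves the lemma.
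\end{proof}

\begin{thm}\label{thm:cosh}
Consider the \GAdvComp setting for any $g\ge1$ and $n\ge2$, and any step $t\ge0$. Then $(i)$ for $0<\gamma\le\frac1{24g}$, we have $\Ex{\Gamma^t}\le2n$. Further, $(ii)$ for any constant $p\ge2$, any $0<\gamma\le\frac1{24pg}$ and any $w>0$,
\[
 \Pro{\Gamma^t>(2+w)\cdot n}=\Oh\big((\gamma/n)^{p/2}\cdot w^{-p}\big).
\]
\end{thm}

\begin{proof}
\textit{First statement.} Let $a_i:=\gamma y_i^t$ and $s_i:=\sinh a_i$, and let $\bar s$ be the average of the $s_i$. In the next step, $a_i$ changes by $\eta_i:=\gamma(\one_{i=I}-\frac1n)$, and
\[
 \Ex{\eta_i^2\mid\F^t}=\gamma^2\Big(q_i^t\Big(1-\frac2n\Big)+\frac1{n^2}\Big)\le\frac{2\gamma^2}{n}.
\]
For $|\eta|\le1$ we have $e^{\pm\eta}\le1\pm\eta+\eta^2$, and so $\cosh(a+\eta)\le\cosh a+\eta\sinh a+\eta^2\cosh a$. Summing over the bins,
\begin{equation}\label{eq:taylor}
 \Ex{\Gamma^{t+1}\mid\F^t}\le\Gamma^t+\gamma\cdot\Ex{s_I-\bar s\mid\F^t}+\frac{2\gamma^2}{n}\cdot\Gamma^t .
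\end{equation}
If $I$ is the heavier sample, then $|a_{i_1}-a_{i_2}|\le\gamma g$, so $|s_{i_1}-s_{i_2}|$ is the integral of the convex function $\cosh$ over an interval of length at most $\gamma g$. Therefore, whatever the adversary does,
\[
 s_I\le\underbrace{\frac{s_{i_1}+s_{i_2}}2-\frac{|s_{i_1}-s_{i_2}|}2}_{=\,\min\{s_{i_1},\,s_{i_2}\}}+\gamma g\cdot\frac{\cosh a_{i_1}+\cosh a_{i_2}}2 .
\]
We average over $i_1$ and $i_2$, using Lemma~\ref{lem:sinh} and then $|\sinh a|\ge\cosh a-1$:
\[
 \Ex{s_I-\bar s\mid\F^t}\le-\frac1{4n}\sum_{i=1}^n|s_i|+\gamma g\cdot\frac{\Gamma^t}{n}\le\frac14-\Big(\frac14-\gamma g\Big)\cdot\frac{\Gamma^t}n .
\]
Substituting this into \eqref{eq:taylor} and using $\gamma(g+2)\le\frac18$ gives
\[
 \Ex{\Gamma^{t+1}\mid\F^t}\le\Big(1-\frac{\gamma}{8n}\Big)\cdot\Gamma^t+\frac\gamma4 .
\]
This is \eqref{eq:drop} with $\delta=\frac\gamma{8n}$, $A=2n$ and $\tau=\infty$. As $\Gamma^0=n$, Lemma~\ref{lem:drift}~$(i)$ applies.

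\textit{Second statement.} The jumps satisfy $|J_i^t|\le\gamma\cosh(|a_i|+\gamma)\le2\gamma\cosh a_i$. By convexity of the $p$-th power, $(\cosh a)^p\le\cosh(pa)$. So the first statement, applied to $p\gamma$, gives
\[
 \mathbf{E}\Big[\sum_i|J_i^t|^p\Big]\le(2\gamma)^p\cdot\Ex{\Gamma^t(p\gamma)}\le n\cdot(4\gamma)^p .
\]
The claim follows from Lemma~\ref{lem:drift}~$(ii)$ with $\sigma=4\gamma$ and $B=wn$.
\end{proof}

\section{Upper Bound of \texorpdfstring{$\Oh(g+\frac{g}{\log g}\cdot\log\log n)$ for \GAdvComp}{O(g + g/log g * log log n) for g-Adv-Comp}}\label{sec:gap}

We now prove the main upper bound.

\begin{thm}\label{thm:gap}
For every constant $c>0$ there is a constant $\kappa>0$ such that the following holds for all sufficiently large $n$. In the \GAdvComp setting, for any $g\ge1$ and any step $m\ge0$,
\[
 \Pro{\Gap(m)\le\kappa\cdot\Big(g+\frac{g}{\log(g+1)}\cdot\log\log n\Big)}\ge1-(ng)^{-c}.
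\]
\end{thm}

\subsection{Definition of the Doubly Exponential Potential}\label{sec:definitions}

Fix $m$, and define $p$, $\gamma$, $z$ and $\lambda>0$ by
\[
 p:=4c+8,\qquad\gamma:=\frac1{24pg},\qquad z:=g+\frac{18}\gamma,\qquad\lambda e^{\lambda g}=\frac1{16p}.
\]
Note that $z=\Oh(g)$. Also $\lambda\le\frac1{128}$, so $e^\lambda\le1+2\lambda\le2$. For $0\le t\le m$, we define the \emph{threshold} $z_t$, the \emph{slack} $w_t\ge1$ and the \emph{heights} $u_i^t$ by
\[
 z_t:=z+\frac{m-t}{2n},\qquad w_t:=\exp\Big(\frac{\gamma(m-t)}{4n}\Big),\qquad u_i^t:=y_i^t-z_t .
\]
In each step every height falls by $\frac1{2n}$, and the height of the chosen bin additionally rises by $1$. The \emph{doubly exponential potential} with exponent $a\ge1$ is
\[
 \Phi_a^t:=\sum_{i=1}^n f(u_i^t)^a,\qquad\text{where}\quad f(u):=\exp\big(e^{\lambda u}\big).
\]
The bound on the gap will come from $\Phi:=\Phi_1$, while $\Phi_{4p}$ serves only to bound the jumps of $\Phi$. Finally, with $\Gamma:=\Gamma(\gamma)$ and $\inf\emptyset:=\infty$, let
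\[
 \tau:=\inf\big\{t\in\{0,\ldots,m\}:\ \max\{\Gamma^t,\Phi^t\}>256\,n\,w_t\big\}.
\]
We will show that $\Phi_a$ satisfies a drop inequality before $\tau$, and deduce that $\tau=\infty$ with high probability.

\subsection{Drop Inequality}

Before $\tau$, high bins are unlikely to receive a ball.

\begin{lem}\label{lem:few}
Consider any step $t\le m$ with $t<\tau$. Then $(i)$ at most $2^{-16}n/w_t$ bins $j$ satisfy $|y_j^t|\ge z_t-g$. Further, $(ii)$ every bin $i$ with $u_i^t\ge0$ satisfies
\[
 q_i^t\le\frac{1}{8n\sqrt{f(u_i^t-g)}} .
\]
\end{lem}

\begin{proof}
\textit{First statement.} Each such bin contributes at least $\frac12e^{\gamma(z_t-g)}=\frac12e^{18}w_t^2\ge2^{24}w_t^2$ to $\Gamma^t$, and $\Gamma^t\le2^8nw_t$.

\textit{Second statement.} Let $N$ be the number of bins $j$ with $y_j^t\ge y_i^t-g$. Since $y_i^t\ge z_t$, the first statement gives $N\le2^{-16}n/w_t$. Each of these bins contributes at least $f(u_i^t-g)$ to $\Phi^t$, so also $N\le2^8nw_t/f(u_i^t-g)$. When we multiply the two bounds, the slack cancels:
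\[
 N^2\le\frac{n^2}{2^8\cdot f(u_i^t-g)} .
\]
The claim follows since $q_i^t\le2N/n^2$ by \eqref{eq:q}.
\end{proof}

\begin{lem}\label{lem:phi_drop}
Let $a\in[1,4p]$, $\delta:=\frac\lambda{8n}$ and $C_a:=33ae^{2a}$. Then, whenever $t<\min\{\tau,m\}$,
\[
 \Ex{\Phi_a^{t+1}\mid\F^t}\le(1-\delta)\cdot\Phi_a^t+\delta\cdot C_an .
\]
\end{lem}

\begin{proof}
The function $F:=f^a$ is increasing and convex, with $F'(u)=a\lambda e^{\lambda u}F(u)$. Fix a bin $i$, and let $u:=u_i^t$ and $v:=u-\frac1{2n}$. The expected contribution of this bin to $\Phi_a^{t+1}$ is
\[
 E:=F(v)+q_i^t\cdot\big(F(v+1)-F(v)\big)\le F(v)+q_i^t\cdot F'(v+1).
\]
It suffices to show that $E\le(1-\delta)F(u)+\delta C_a$.

\medskip\noindent\textbf{Case 1 [$u<0$]:} Here $F(u)\le e^a$ and $F'(v+1)\le F'(1)\le2a\lambda e^{2a}$. Since $q_i^t\le2/n$,
\[
 E\le F(u)+32ae^{2a}\delta\le(1-\delta)F(u)+\delta C_a .
\]

\noindent\textbf{Case 2 [$u\ge0$]:} By the choice of $\lambda$, we have $a(e^\lambda-1)\le8p\lambda=\frac12e^{-\lambda g}$. Hence
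\[
 \frac{F'(v+1)}{F'(v)}=e^\lambda\cdot\exp\big(a(e^\lambda-1)e^{\lambda v}\big)\le2\exp\Big(\frac12e^{\lambda(u-g)}\Big)=2\sqrt{f(u-g)} .
\]
By Lemma~\ref{lem:few}~$(ii)$ and then by convexity,
\[
 E\le F(v)+\frac{F'(v)}{4n}\le F\Big(v+\frac1{4n}\Big)=F\Big(u-\frac1{4n}\Big)=F(u)\cdot\exp\big(-ae^{\lambda u}(1-e^{-2\delta})\big).
\]
Since $ae^{\lambda u}\ge1$ and $\delta\le\frac14$, the last factor is at most $e^{-3\delta/2}\le1-\delta$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:gap}}

\begin{lem}\label{lem:tau}
We have $\Pro{\tau\le m}=\Oh\big((ng)^{-c-1}\big)$.
\end{lem}

\begin{proof}
All heights are negative at step $0$, so $\Phi_a^0\le e^an\le C_an$. By Lemma~\ref{lem:phi_drop}, we may therefore apply Lemma~\ref{lem:drift} to $\Phi_a$ with $A=C_an$ and $\delta=\frac\lambda{8n}$, for any $a\in[1,4p]$.

Writing $r:=e^{\lambda(u_i^t+1)}\le2e^{\lambda u_i^t}$, the jumps of $\Phi$ satisfy
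\[
 0\le J_i^t\le f'(u_i^t+1)=\lambda re^r\le\lambda e^{2r}\le\lambda\cdot f(u_i^t)^4 .
\]
So Lemma~\ref{lem:drift}~$(i)$ for $\Phi_{4p}$ gives
\[
 \mathbf{E}\Big[\one_{t<\tau}\sum_i|J_i^t|^p\Big]\le\lambda^p\cdot\Ex{\Phi_{4p}^t\cdot\one_{t\le\tau}}\le n\cdot C_{4p}\lambda^p .
\]
Thus Lemma~\ref{lem:drift}~$(ii)$ applies to $\Phi$ with $\sigma=\Oh(\lambda)$, and we take $B=w_tn$. Since $C_1<250$ and $w_t\ge1$, both $2+w_t$ and $C_1+w_t$ are at most $256w_t$. Together with Theorem~\ref{thm:cosh}~$(ii)$, this shows that for every $t\le m$,
\begin{align*}
 \Pro{\tau=t}&\le\Pro{\Gamma^t>(2+w_t)n}+\Pro{t\le\tau\ \text{ and }\ \Phi^t>(C_1+w_t)n}\\
 &=\Oh\Big(\big((\gamma/n)^{p/2}+(\lambda/n)^{p/2}\big)\cdot w_t^{-p}\Big)=\Oh\big((ng)^{-p/4}\cdot w_t^{-p}\big).
\end{align*}
The last step uses $\gamma,\lambda\le g^{-1/2}$, which for $\lambda$ follows from $\lambda^2g\le\lambda e^{\lambda g}\le1$. Finally, $p/4=c+2$ and, regardless of $m$,
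\[
 \sum_{t=0}^m w_t^{-p}\le\sum_{k\ge0}e^{-\gamma k/n}\le1+\frac n\gamma=\Oh(ng).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:tau}, for sufficiently large $n$ we have $\tau>m$ with probability at least $1-(ng)^{-c}$. Since $z_m=z$ and $w_m=1$, this event implies $f(\Gap(m)-z)\le\Phi^m\le256n$, that is,
\begin{equation}\label{eq:explicit}
 \Gap(m)\le z+\frac{\log\log(256n)}\lambda .
\end{equation}
As $z=\Oh(g)$, it remains to bound $\lambda$ from below. The number $s:=\lambda g$ satisfies $se^s=\frac g{16p}$. Using $e^{2s}\ge1+se^s$ and the concavity of the logarithm,
\[
 \lambda g\ge\frac12\log\Big(1+\frac g{16p}\Big)\ge\frac{\log(g+1)}{32p}.\qedhere
\]
\end{proof}

\section{Upper Bound of \texorpdfstring{$\Oh(g+\log n)$ for \GAdvComp}{O(g + log n) for g-Adv-Comp}}\label{sec:two_sided}

The $\Oh(g+\log n)$ bound of \cite{LS23} also covers the underloaded bins. To recover it we use an exponential potential with an offset, in the manner of \cite{LS22Batched,LS23}.

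\begin{thm}\label{thm:two_sided}
For every constant $c>0$ there is a constant $\kappa>0$ such that the following holds for all sufficiently large $n$. In the \GAdvComp setting, for any $g\ge1$ and any step $m\ge0$,
\[
 \Pro{\max_{i\in[n]}|y_i^m|\le\kappa\cdot(g+\log n)}\ge1-(ng)^{-c}.
\]
\end{thm}

\begin{proof}
We keep the definitions of Section~\ref{sec:definitions}. If $\tau>m$, then the bound of Theorem~\ref{thm:gap} holds. This bound is $\Oh(g+\log n)$, because $\frac g{\log(g+1)}\log\log n$ is at most $2g$ for $g\ge\sqrt{\log n}$, and is $\Oh(\log n)$ otherwise.

For the underloaded bins, let $\Psi_i^t:=e^{(-y_i^t-z_t)/4}$ and $\Psi^t:=\sum_i\Psi_i^t$. Let $\delta:=\frac1{25n}$ and consider any $t<\min\{\tau,m\}$. In one step, $-y_i^t-z_t$ rises by $\frac3{2n}$, and additionally falls by $1$ if bin $i$ is chosen. As $1-e^{-1/4}\ge0.22$,
\[
 \Ex{\Psi_i^{t+1}\mid\F^t}\le\Psi_i^t\cdot\exp\Big(\frac3{8n}-0.22\,q_i^t\Big).
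\]

\noindent\textbf{Case 1 [$y_i^t>-z_t$]:} Here $\Psi_i^t\le1$, so the right-hand side is at most $\Psi_i^t+\frac1{2n}\le(1-\delta)\Psi_i^t+14\delta$.

\medskip\noindent\textbf{Case 2 [$y_i^t\le-z_t$]:} By Lemma~\ref{lem:few}~$(i)$, all but $2^{-16}n$ bins $j$ satisfy $y_j^t>-z_t+g\ge y_i^t+g$. So $q_i^t\ge1.9/n$ by \eqref{eq:q}, and the right-hand side is at most $\Psi_i^t\cdot e^{-0.043/n}\le(1-\delta)\Psi_i^t$.

\medskip
Since $\Psi^0\le n$, Lemma~\ref{lem:drift}~$(i)$ gives $\Ex{\Psi^m\cdot\one_{m\le\tau}}\le14n$. By Markov's inequality,
\[
 \Pro{\tau>m\ \text{ and }\ \min_i y_i^m<-z-4(c+2)\log(ng)}\le14n\cdot(ng)^{-c-2}.
\]
As $z+4(c+2)\log(ng)=\Oh(g+\log n)$, a union bound with Lemma~\ref{lem:tau} finishes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that \GMyopicComp attains the bound of Theorem~\ref{thm:gap}. Given the unordered pair of samples, their order is a fair coin. So the following rule generates the same process:
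\begin{center}
\emph{place the ball in $i_1$, unless $x_{i_1}^t>x_{i_2}^t+g$, in which case place it in $i_2$.}
\end{center}
With this rule, the loads can be bounded from below in terms of the samples alone.

\begin{obs}\label{obs:count}
Let $S$ be a set of bins, each with load at least $\ell$ at step $s$. For $i\in S$, let $N_i$ be the number of steps in $(s,s']$ in which $i_1=i$ and $i_2\in S$. Then $x_i^{s'}\ge\ell+\min\{N_i,g+1\}$.
\end{obs}

\begin{proof}
In each of these steps, bin $i$ receives the ball unless its load is already at least $\ell+g+1$.
\end{proof}

For small $g$, we apply the observation in consecutive phases of $n$ steps.

\begin{pro}\label{pro:small}
Consider the \GMyopicComp process for any $g\ge1$. Then there is a step $m$ such that
\[
 \Pro{\Gap(m)\ge g\cdot\Big(\frac{\log\log n}{\log(g+3)}-4\Big)}\ge1-n^{-\omega(1)} .
\]
\end{pro}

\begin{proof}
Let $h:=g+1$ and $b:=g+3$, and define
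\[
 \beta_k:=\exp\big(-b^{k+2}\big),\qquad K:=\bigg\lfloor\frac{\log(\frac12\log n)}{\log b}\bigg\rfloor-2\ \ge\ \frac{\log\log n}{\log b}-4 .
\]
We may assume that $K\ge1$, as otherwise the claim is trivial. Then $h\le n$, and $\beta_k\ge n^{-1/2}$ for all $k\le K$. Let $\mathcal{E}_k$ be the event that at least $\beta_kn$ bins have load at least $kh$ at step $kn$. The event $\mathcal{E}_0$ always holds.

Let $k<K$ and condition on a history $\F^{kn}$ in which $\mathcal{E}_k$ holds. Let $S$ be the set of bins with load at least $kh$, and let $\beta:=|S|/n\ge\beta_k$. Over the next $n$ steps, each count $N_i$ of Observation~\ref{obs:count} has distribution $\mathrm{Bin}(n,\beta/n)$. Hence
\[
 \Pro{N_i\ge h}\ge\binom nh\Big(\frac\beta n\Big)^h\Big(1-\frac1n\Big)^{n-1}\ge\frac{\beta^h}{eh^h}.
\]
Since $\beta_k\le e^{-b^2}\le1/(2eh^h)$, the number $Y$ of bins $i\in S$ with $N_i\ge h$ satisfies
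\[
 \Ex{Y}\ge\frac{n\beta_k^{h+1}}{eh^h}\ge2n\beta_k^{h+2}=2n\beta_{k+1}\ge2\sqrt n .
\]
By Lemma~\ref{lem:chernoff} and Observation~\ref{obs:count}, the event $\mathcal{E}_{k+1}$ then fails with probability at most $e^{-\sqrt n/4}$. So $\mathcal{E}_K$ holds with probability at least $1-Ke^{-\sqrt n/4}$, and it implies $\Gap(Kn)\ge Kh-K=Kg$.
\end{proof}

For large $g$, we compare with \OneChoice, the process that always uses the first sample.

\begin{pro}\label{pro:large}
Consider the \GMyopicComp process for any $g\ge200$ and sufficiently large $n$. Then there is a step $m$ such that $\Pro{\Gap(m)\ge g/30}\ge1-n^{-2}$.
\end{pro}

\begin{proof}
Let $a:=g/30$, $\mu_0:=\max\{2a,\,18a^2/\log n\}$, $m:=\lceil n\mu_0\rceil$ and $\mu:=m/n\in[\mu_0,\frac{10}9\mu_0]$. Then $a\le\mu/2$ and $3\le a^2/\mu\le\frac1{18}\log n$. Let $N_i^t$ be the number of steps among the first $t$ in which $i_1=i$. By Lemma~\ref{lem:reverse}, $\Pro{N_i^m\ge\mu+a}\ge n^{-1/2}$ for each $i$. So by Lemma~\ref{lem:chernoff}, with probability at least $1-e^{-\sqrt n/8}$ some bin $i$ has $N_i^m\ge\mu+a$. It remains to show that this bin also has $x_i^m\ge\mu+a$.

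\medskip\noindent\textbf{Case 1 [$\mu+a\le g$]:} This follows from Observation~\ref{obs:count} with $S=[n]$ and $\ell=0$.

\medskip\noindent\textbf{Case 2 [$\mu+a>g$]:} Here $\mu\ge g/2$, so $\mu_0>2a$, and therefore $\mu\le20a^2/\log n=g^2/(45\log n)$. For each bin $j$, Lemma~\ref{lem:freedman} gives
\[
 \Pro{\max_{t\le m}\Big|N_j^t-\frac tn\Big|\ge\frac g2}\le2\exp\Big(-\frac{g^2/4}{2\mu+g/3}\Big)\le2\exp\Big(-\frac{3g^2}{32\mu}\Big)\le2n^{-4}.
\]
So with probability at least $1-2n^{-3}$, no two of the counts differ by more than $g$ at any step $t\le m$. In that case, by induction on $t$, every ball goes to its first sample, and $x_i^m=N_i^m$.
\end{proof}

\begin{cor}\label{cor:lower}
Consider the \GMyopicComp process for any $g\ge1$ and sufficiently large $n$. Then there is a step $m$ such that
\[
 \Pro{\Gap(m)\ge\frac1{540}\cdot\Big(g+\frac g{\log(g+1)}\cdot\log\log n\Big)}\ge1-n^{-2}.
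\]
\end{cor}

\begin{proof}
Let $R:=\log\log n/\log(g+3)$. Since $\log(g+3)\le2\log(g+1)$, a gap of $g(1+R)/270$ suffices. If $R\ge8$, this follows from Proposition~\ref{pro:small}. If $R<8$, then $g+3>(\log n)^{1/8}$, so $g\ge200$ and it follows from Proposition~\ref{pro:large}.
\end{proof}

\begin{rem}\label{rem:constant}
Suppose that $g\to\infty$ and $\log g=o(\log\log n)$. The equation $\lambda g\cdot e^{\lambda g}=\frac g{16p}$ gives $\lambda g=(1-o(1))\log g$. Hence the upper bound \eqref{eq:explicit} and the lower bound of Proposition~\ref{pro:small} are both $(1+o(1))\cdot\frac g{\log g}\cdot\log\log n$.
\end{rem}

\section{Conclusions}\label{sec:conclusions}

We have proved the upper bounds of \cite{LS23} for the \GAdvComp setting using three potentials, one stopping time and one concentration lemma. The factor $g/\log g$ comes from a single equation, $\lambda e^{\lambda g}=\Theta(1)$, which balances the growth of the potential over one level against the reach of the adversary over $g$ levels.

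We leave two questions open. First, for constant $g$ our leading constant depends on the exponent $c$ of the failure probability. It would be interesting to find the exact constant, and to recover the $\log_2\log n+\Oh(1)$ bound of \cite{BCSV06} by this method. Second, one may ask whether a doubly exponential potential can also replace the layered induction in the analysis of allocations with memory~\cite{LSS23}.

\begin{thebibliography}{99}

\bibitem{ABKU99}
Y.~Azar, A.~Z. Broder, A.~R. Karlin and E.~Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29(1):180--200, 1999.

\bibitem{BCSV06}
P.~Berenbrink, A.~Czumaj, A.~Steger and B.~V\"ocking. Balanced allocations: The heavily loaded case. \emph{SIAM J. Comput.} 35(6):1350--1385, 2006.

\bibitem{B66}
D.~L. Burkholder. Martingale transforms. \emph{Ann. Math. Statist.} 37(6):1494--1504, 1966.

\bibitem{DR98}
D.~Dubhashi and D.~Ranjan. Balls and bins: A study in negative dependence. \emph{Random Structures \& Algorithms} 13(2):99--124, 1998.

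\bibitem{F75}
D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3(1):100--118, 1975.

\bibitem{KY15}
P.~Klein and N.~E. Young. On the number of iterations for Dantzig--Wolfe optimization and packing-covering approximation algorithms. \emph{SIAM J. Comput.} 44(4):1154--1172, 2015. arXiv:cs/0205046.

\bibitem{LS22Batched}
D.~Los and T.~Sauerwald. Balanced allocations in batches: Simplified and generalized. In \emph{SPAA}, 2022. arXiv:2203.13902.

\bibitem{LS22Queries}
D.~Los and T.~Sauerwald. Balanced allocations with incomplete information: The power of two queries. In \emph{ITCS}, 2022. arXiv:2107.03916.

\bibitem{LS23}
D.~Los and T.~Sauerwald. Balanced allocations with the choice of noise. \emph{J. ACM} 70(6), 2023. Preliminary version in \emph{PODC}, 2022. Numbering follows arXiv:2206.07503.

\bibitem{LS24}
D.~Los and T.~Sauerwald. An improved drift theorem for balanced allocations. arXiv:2308.11083, 2023.

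\bibitem{LSS23}
D.~Los, T.~Sauerwald and J.~Sylvester. Balanced allocations with heterogeneous bins: The power of memory. In \emph{SODA}, 2023. arXiv:2301.09810.

\bibitem{N21}
G.~Nadiradze. \emph{On Achieving Scalability through Relaxation}. PhD thesis, IST Austria, 2021.

\bibitem{PTW15}
Y.~Peres, K.~Talwar and U.~Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures \& Algorithms} 47(4):760--775, 2015.

\bibitem{TW14}
K.~Talwar and U.~Wieder. Balanced allocations: A simple proof for the heavily loaded case. In \emph{ICALP}, 2014. arXiv:1310.5367.

\end{thebibliography}

\appendix

\section{Analysis Tools}\label{sec:tools}

The upper bounds use only the first of the following inequalities.

\begin{lem}[\textbf{Burkholder's inequality \cite{B66}}]\label{lem:burkholder}
For every $p\ge2$ there is a constant $M_p$ such that all martingale difference sequences $d_1,\ldots,d_t$ in $L^p$ satisfy
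\[
 \Big\|\sum_{s=1}^t d_s\Big\|_p\le M_p\cdot\Big\|\Big(\sum_{s=1}^t d_s^2\Big)^{1/2}\Big\|_p\le M_p\cdot\Big(\sum_{s=1}^t\|d_s\|_p^2\Big)^{1/2}.
\]
\end{lem}

Here the second step is the triangle inequality in $L^{p/2}$. The next lemma is the Chernoff bound for negatively associated indicators, applied to occupancy numbers.

\begin{lem}[\textbf{\cite{DR98}}]\label{lem:chernoff}
Consider finitely many independent trials, each of which increments at most one of the counters $(N_i)_{i\in S}$, all initially zero. For any $h$, the number $Y$ of indices $i\in S$ with $N_i\ge h$ satisfies $\Pro{Y\le\frac12\Ex{Y}}\le e^{-\Ex{Y}/8}$.
\end{lem}

\begin{lem}[\textbf{Tightness of the Chernoff bound \cite{KY15}}]\label{lem:reverse}
Let $N\sim\mathrm{Bin}(m,\rho)$ with $0<\rho\le\frac12$, and let $\mu:=m\rho$. If $0<a\le\mu/2$ and $a^2/\mu\ge3$, then $\Pro{N\ge\mu+a}\ge e^{-9a^2/\mu}$.
\end{lem}

\begin{lem}[\textbf{Special case of Freedman's inequality \cite{F75}}]\label{lem:freedman}
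Let $N^t$ be the number of successes in the first $t$ of $m$ independent trials with success probability $\rho$, and let $\mu:=m\rho$. Then for any $d>0$,
\[
 \Pro{\max_{t\le m}|N^t-t\rho|\ge d}\le2\exp\Big(-\frac{d^2}{2\mu+2d/3}\Big).
\]
\end{lem}

\end{document}
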